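# Existence of harmonic contact metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara-Diaz and Wood characterized harmonic contact metric structures by two curvature conditions. We show that on a closed manifold of dimension at least 9, the curvatures in these conditions can be prescribed arbitrarily, for every contact form, subject only to the first Chern class. As a consequence, a contact structure in these dimensions has torsion first Chern class if and only if each of its contact forms admits a harmonic H-contact metric. In every dimension, and with no condition on the Chern class, every regular contact form admits a harmonic K-contact metric. All metrics are smooth.

## 1. Introduction

Let $\eta$ be a contact form on $M^{2n+1}$, with kernel $D$ and Reeb field $\xi$, and put $\omega=-\frac12d\eta$. An *associated metric* is $g=\omega(\cdot,J\cdot)+\eta^2$, where $J$ is an $\omega$-compatible complex structure on $D$. We extend $J$ to $\phi$ by $\phi\xi=0$ and put $h=\frac12L_\xi\phi$. The metric is called

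- *K-contact* if $h=0$;
- *H-contact* if $\xi$ is a harmonic unit field, or equivalently $\mathrm{Ric}(\xi,\cdot)|_D=0$ [P];
- *harmonic* if $(\phi,\xi)$ is a harmonic section of the $SO(2n+1)/U(n)$-bundle of $(M,g)$ [VW1].

**Known results.** The main theorem of Vergara-Diaz and Wood [VW2, Theorem 2.1] says that $g$ is harmonic if and only if $(\nabla^*\nabla\xi)_D=\phi\,\delta h$ and the $*$Ricci curvature of $D$ is symmetric. They deduce that $(\kappa,\mu)$-manifolds are harmonic. They also show that a Boothby–Wang metric is harmonic exactly when its almost Kähler base is [VW2, Theorem 3.1].

González-Dávila and Martín Cabrera [GM, MC] extended such criteria to other classes of almost contact metric structures and gave energy-minimizing examples. Loubeau and Sá Earp [LS] studied a harmonic flow with fixed metric, which does not impose the contact condition. To my knowledge, no existence theorem was known for general contact forms, or even for general regular ones.

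**New results.** Let $\gamma$ be the Chern–Ricci form of $D$, defined in §2. It is closed and represents $2\pi c_1(D)$. Proposition 2 rewrites the criterion of [VW2] as
$$\gamma|_D\text{ is }J\text{-invariant},\qquad \mathrm{Ric}(\xi,X)=-\gamma(\xi,JX)\quad(X\in D).\tag{1}$$
We solve (1) by prescribing both tensors that occur in it.

**Theorem A.** *Let $\eta$ be any contact form on a closed manifold $M^{2n+1}$, and let $\gamma_0$ be any closed 2-form representing $2\pi c_1(D)$.*

1. *If $n\ge2$, the associated metrics with $\gamma=\gamma_0$ are $C^0$-dense among all associated metrics.*
2. *If $n\ge4$, then for any 1-forms $\beta_1,\beta_2$ the same holds for the associated metrics with*
$$\gamma=\gamma_0,\qquad \mathrm{Ric}(\xi,X)=\beta_1(X)+\beta_2(JX)\quad(X\in D).$$

**Theorem B.** *Let $(M,D)$ be a closed cooriented contact manifold of dimension at least 9.*

1. *For every contact form, the H-contact metrics are $C^0$-dense among associated metrics.*
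2. *If $c_1(D)$ is torsion, then for every contact form the harmonic H-contact metrics are $C^0$-dense. So are the harmonic metrics that are not H-contact.*
3. *If $c_1(D)$ is not torsion, some contact form for $D$ has no harmonic H-contact metric.*

**Theorem C.** *Every regular contact form on a closed manifold has a harmonic K-contact metric. Every closed symplectic manifold with rational symplectic class has a compatible harmonic almost complex structure.*

**Theorem D.** *Let $(X,\omega)$ be a closed symplectic manifold of dimension at least 4. Every closed 2-form representing $2\pi c_1(X)$ is the Chern–Ricci form of a $C^0$-dense set of compatible almost complex structures.*

In particular, the Chern–Einstein equation $\gamma=\lambda\omega$ of [AD, §7] is solvable whenever $2\pi c_1=\lambda[\omega]$. Della Vedova [DV] constructs locally homogeneous solutions and notes that no general existence result was available outside Kähler type.

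Throughout, the contact or symplectic form is fixed and the metric is the unknown. We do not settle the existence of harmonic metrics for non-regular forms in dimensions below 9, or for non-regular forms with non-torsion $c_1(D)$.

**Method.** The main tool is Theorem 3, a convex integration theorem that gives exact, compactly supported $C^\infty$ corrections without inverting the linearized operator. It combines Nash's oscillations and smoothing [N], Källén's idea of reducing an error repeatedly at one frequency scale [K], and the correctors of geometric optics. Theorem C also uses a Calabi-type ansatz and induction over Donaldson hypersurfaces.

## 2. The Chern–Ricci form and the harmonic equations

Let $(D,J)$ be a Hermitian subbundle of the tangent bundle of a Riemannian manifold, and let $\bar\nabla$ be the projection of the Levi-Civita connection $\nabla$ to $D$. For a local unitary frame put
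$$a=\sum_{i=1}^n g(\nabla e_i,Je_i).$$
This is the connection form induced on $\det D$ by the Hermitian connection $\bar\nabla-\frac12J\bar\nabla J$. So $-da$ is globally defined and represents $2\pi c_1(D)$. We use it in three settings.

- For an almost Kähler manifold, $\gamma=-da$ is the usual Chern–Ricci form.
- For a contact metric manifold, we put $\gamma=-d(a+n\eta)$. This amounts to adding $\eta\otimes J$ to the connection.
- For a family of almost Kähler structures $(\omega_s,J_s)_{s\in I}$ on $X$, we take $D=TX$ inside $(X\times I,\,g_s+ds^2)$ and put $\gamma=-da$. This form restricts on each slice to the Chern–Ricci form of that slice.

When $\omega_s=\omega$ is constant, we call the last setting the *product case* and put $\xi=\partial_s$.

In both the contact and product cases there are local coordinates $(x^1,\dots,x^{2n},s)$ in which $\xi=\partial_s$ and $\omega$ is the standard form in the $x^i$. A *coordinate ball* is a ball with closure in such a chart. We trivialize $D$ by the lifts of the $\partial/\partial x^i$. These lifts commute with $\xi$, and their brackets are multiples of $\xi$.

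Then $J$ becomes a map into the space $\mathcal H\cong\mathbb R^{n(n+1)}$ of compatible complex structures. The tangent space $E=T_J\mathcal H$ consists of the symmetric endomorphisms anticommuting with $J$. It has complex structure $B\mapsto JB$ and inner product $\langle B,B'\rangle=\operatorname{tr}BB'$. Put
$$\Omega(B,B')=-\tfrac14\langle JB,B'\rangle,\qquad P_X=X(J)\quad (X\in D),\qquad h=\tfrac12\partial_sJ.$$

The tautological Hermitian connection $\nabla^0=d-\frac12J\,dJ$ has curvature $R^0=-\frac14dJ\wedge dJ$. Hence $\Omega=\frac12\operatorname{tr}(JR^0)$ is closed, and we fix a primitive $\varpi$ of $\Omega$ on $\mathcal H$.

With sums over a real orthonormal basis of $D$, define
$$\alpha(J)(X)=(J^*\varpi)(X)+\tfrac12\sum_j g(P_{e_j}X,e_j)\quad(X\in D),\qquad \alpha(J)(\xi)=(J^*\varpi)(\xi),$$
$$\mathcal T(P,h)=\sum_j\Big(-P_{e_j}he_j+\tfrac12\langle P_{e_j},h\rangle e_j-\tfrac12\langle JP_{e_j},h\rangle Je_j\Big).\tag{2}$$

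**Lemma 1.** *In the contact and product cases, $\gamma=d\alpha(J)$. In the contact case, for $X\in D$,*
$$\gamma(\xi,X)=-g(\delta h,X),\qquad \mathrm{Ric}(\xi,X)=\gamma(\xi,JX)-g(\mathcal T(P,h),X).\tag{3}$$

*Proof.* In our frame $Xg=g(-JP_X\cdot,\cdot)$. Koszul's formula therefore gives $\bar\nabla_X=\nabla^0_X+K_X$ for $X\in D$, where
$$2g(K_XY,Z)=g(JP_ZX,Y)-g(JP_YX,Z).\tag{4}$$
In the direction $\xi$, the connection defining $\gamma$ is $\partial_s-Jh=\nabla^0_\xi$. In the contact case this follows from $\nabla\xi=-\phi-\phi h$. By (4), $\operatorname{tr}(JK_X)=\sum g(P_{e_j}X,e_j)$. Hence $\gamma=J^*\Omega+\frac12d\operatorname{tr}(JK)=d\alpha(J)$.

Let $X$ be constant in the frame. Then $\sum g(P_{e_j}X,e_j)=\operatorname{div}(JX)$, so
$$\gamma(\xi,X)=\operatorname{div}(hX)-\tfrac12\langle Jh,P_X\rangle.$$
Also $\sum g(\nabla_{e_j}X,he_j)=\frac12\langle Jh,P_X\rangle$. Thus $\gamma(\xi,X)=g(\operatorname{div}h,X)=-g(\delta h,X)$.

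We have $\operatorname{div}\xi=0$, $\nabla_\xi\phi=0$ and $\sum(\bar\nabla_{e_j}J)e_j=0$ [VW2, §2]. The Ricci identity applied to $\nabla\xi=-\phi-\phi h$ then gives
$$\mathrm{Ric}(\xi,X)=-g(\operatorname{div}(\phi h),X)=g(\operatorname{div}h,JX)-\sum_j g\big((\bar\nabla_{e_j}J)he_j,X\big).$$
Finally $\bar\nabla_XJ=[K_X,J]$, and substituting (4) gives $\sum[K_{e_j},J]he_j=\mathcal T(P,h)$. ∎

**Proposition 2.** *An associated metric is harmonic if and only if (1) holds.*

*Proof.* We apply [VW2, Theorem 2.1]. Since $(\nabla^*\nabla\xi)_D=-(\mathrm{Ric}\,\xi)_D$ [P], formula (3) turns $(\nabla^*\nabla\xi)_D=\phi\,\delta h$ into the second condition in (1).

Let $\rho^*(X,Y)=\sum g(R(X,e_j)Je_j,JY)$. By [VW2, (2.20)], the $*$Ricci curvature of $D$ is symmetric exactly when $\rho^*|_D$ is. The Gauss equation and the first Bianchi identity give, on $D$,
$$\gamma(X,Y)=-\rho^*(X,JY)+(2n+1)\omega(X,Y)+\omega(hX,hY)-\tfrac14\operatorname{tr}\big(J\,\bar\nabla_XJ\,\bar\nabla_YJ\big).$$
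The last three terms are $J$-invariant, because $hJ=-Jh$ and $\bar\nabla_{JX}J=(\bar\nabla_XJ)J$ [VW2, Lemma 2.1]. The first is $J$-invariant exactly when $\rho^*|_D$ is symmetric. ∎

## 3. A smooth correction theorem

Let $U\subset\mathbb R^d$ be an open ball, and let $\|\cdot\|_m$ denote the $C^m(\bar U)$ norm. For vector-valued functions $u$, consider $\Phi=(\Phi_1,\Phi_2)$, where
$$\Phi_1(u)=\sum_i A^i(x,u)\partial_iu+A^0(x),\qquad \Phi_2(u)=G(x,u,du).$$
The coefficients are smooth for $x$ near $\bar U$.

Fix $r\in\{0,1\}$. The component $\Phi_2$ is optional if $r=1$ and absent if $r=0$. Write $p$ for an $r$-jet, so that $p=(x,u)$ or $p=(x,u,du)$. For a covector $k$ put $A(k)=\sum k_iA^i$. The symbol is
$$\sigma_p(k)b=\big(A(k)b,\ \partial_{du}G[k\otimes b]\big).$$
For a complex vector $b$, let $W(y)=\operatorname{Re}(be^{iy})$, and let $q_p(k,b)$ be the mean over $y$ of
$$\Big(\partial_uA(k)[W]\,W',\ \ \tfrac12\partial^2_{du}G[k\otimes W',k\otimes W']\Big).$$

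Call $p$ **flexible** if the vectors $q_p(k,b)$, with $\sigma_p(k)$ onto and $\sigma_p(k)b=0$, generate the target of $\Phi$ as a convex cone. Finitely many such vectors then suffice, and kernels of surjections vary smoothly. So flexibility is an open condition. Put
$$\mathcal E_\mu(u)=\mu^{2r-1}\|\Phi_1(u)\|_0+\|\Phi_2(u)\|_0.$$

**Theorem 3.** *Let $\mathcal K$ be a compact set of flexible jets and let $S\subset U$ be compact. Suppose that smooth functions $u_\mu$, defined for large $\mu$, satisfy*
$$j^ru_\mu(\bar U)\subset\mathcal K,\qquad \|u_\mu\|_{r+m}\le C_m\mu^m\ \ (m\ge1),$$
$$\operatorname{supp}\Phi(u_\mu)\subset S,\qquad \mathcal E_\mu(u_\mu)=O(\mu^{-1}).$$
*Then for large $\mu$ there are $v_\mu\in C_c^\infty(U)$ with $\Phi(u_\mu+v_\mu)=0$, and $\|v_\mu\|_r\to0$ as $\mu\to\infty$.*

*Proof.* Choose a compact flexible neighbourhood $\mathcal K'$ of $\mathcal K$ and a compact neighbourhood $S'\subset U$ of $S$. Let $\mathcal M_\nu$ be convolution with a fixed mollifier at scale $1/\nu$, so that $\|\mathcal M_\nu v\|_{r+m}\le c_m\nu^m\|v\|_r$. Put $C'_m=C_m+2c_m$. Call $(u,\mu)$ *admissible* if
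$$j^ru(\bar U)\subset\mathcal K',\qquad \|u\|_{r+m}\le C'_m\mu^m\ \ (m\ge1),\qquad \operatorname{supp}\Phi(u)\subset S'.$$
Set $\varepsilon=\mu^{-1/100}$, $N=\mu/\varepsilon$ and $\mu_+=\mu/\varepsilon^2$.

**Claim.** *For each $\kappa\ge\frac12$ there is $\mu(\kappa)$ with the following property. If $(u,\mu)$ is admissible, $\mu\ge\mu(\kappa)$ and $\mathcal E_\mu(u)\le\mu^{-\kappa}$, then there is a smooth $v$, supported within distance $2/\mu$ of $\operatorname{supp}\Phi(u)$, such that*
$$\|v\|_{r+m}\le c_m\mu_+^m\mu^{-\kappa/3}\quad(m\ge0),\qquad \mathcal E_{\mu_+}(u+v)\le\mu_+^{-5\kappa/4}.\tag{5}$$

We prove the Claim in Steps 1–6.

*Step 1: notation.* Put $\delta=\varepsilon^{-2}\mu^{-\kappa}$. Choose an integer $\ell$, depending only on $\kappa$, with $N^2\varepsilon^\ell\le\delta^{3/2}$.

Write $f\in\mathcal S(\rho)$ if $\|f\|_m=O(\rho\mu^m)$ for every $m$. The implied constants may depend on $m$ and $\kappa$, but not on the admissible pair. Fixed smooth functions of $j^ru$ lie in $\mathcal S(1)$.

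Put $\hat\Phi=(N^{2r-1}\Phi_1,\Phi_2)$ and $e=\hat\Phi(u)$. Then $\|e\|_0=O(\varepsilon\delta)$ and $e\in\mathcal S(\mu^2)$. The interpolation inequality $\|e\|_m\le C\|e\|_0^{1-m/m'}\|e\|_{m'}^{m/m'}$, with $m'$ large, gives $e\in\mathcal S(\delta)$.

*Step 2: frequencies.* We choose finite sets of covectors $\Xi_0,\dots,\Xi_{\ell-1}$ and smooth functions $b_k(p,Y)\in\ker\sigma_p(k)\otimes\mathbb C$ with the following properties.

- For each $j$, each $p\in\mathcal K'$ and each target vector $Y$, we have $\sum_{k\in\Xi_j}q_p(k,b_k(p,Y))=Y$.
- Each $b_k$ vanishes for $p$ outside a compact set $V_k$, and $\sigma_p(k)$ is onto for $p\in V_k$.
- If $k,k'$ are different members of the total list, then $k\pm k'\ne0$ and $\sigma_p(k\pm k')$ is onto for $p\in V_k\cap V_{k'}$.

At a given flexible jet, take finitely many pairs $(k,b)$ whose vectors $q$ positively span the target. The covectors with surjective symbol form a dense open set. After a perturbation, the symbol is therefore also onto at all sums and differences of different $k$'s. Extend the $b$'s to sections of the kernels over a small compact patch of jets on which these properties persist.

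Cover $\mathcal K'$ by the interiors of finitely many patches, and take $\ell$ copies of the cover. Multiply the covectors of successive patches by rapidly increasing constants. This secures the third property. It preserves positive spanning, because $k\mapsto ck$ multiplies the two components of $q$ by $c$ and $c^2$.

On each patch there is a smooth positive relation $\sum\lambda_kq_k=0$, and a decomposition $Y=\sum l_k(Y)q_k$ that is linear in $Y$. Multiply each $b$ by $\big(C\lambda_k\sqrt{1+|Y|^2}+l_k(Y)\big)^{1/2}$, with $C$ large. Then multiply by cutoffs in $p$ whose squares sum to 1 on $\mathcal K'$. This gives the $b_k$.

*Step 3: correctors.* Let $L$ be the linearization of $\Phi$ at $u$. Its leading coefficients lie in $\mathcal S(1)$ and its zeroth-order coefficient lies in $\mathcal S(\mu)$. Where $\sigma=\sigma_{j^ru}(k)$ is onto, put
$$H_k=(iN)^{-1}\sigma^*(\sigma\sigma^*)^{-1},\qquad R_k=H_k\sum_{j<\ell}(-LH_k)^j.$$
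Then
$$L\big(e^{iNk\cdot x}R_kf\big)=e^{iNk\cdot x}\big(f-(-LH_k)^\ell f\big).\tag{6}$$
Suppose $f\in\mathcal S(\rho)$ is supported where $j^ru$ lies in a fixed compact set on which this symbol is onto. Then $R_kf\in\mathcal S(\rho/N)$, its support lies in that of $f$, and $(-LH_k)^\ell f\in\mathcal S(\rho\varepsilon^\ell)$.

*Step 4: waves.* Let $Q$ be the quadratic term in the Taylor expansion of $\hat\Phi$ at $u$. Put $e_0=e$ and $\delta_j=\varepsilon^j\delta$.

Given $e_j\in\mathcal S(\delta_j)$, choose a cutoff $\chi_j\in\mathcal S(1)$ that equals 1 on $\operatorname{supp}e_j$ and is supported within distance $1/(\ell\mu)$ of it. For $k\in\Xi_j$ put
$$\beta_k=N^{-r}\delta_j^{1/2}\chi_j\,b_k(j^ru,-e_j/\delta_j),\qquad w_j=\operatorname{Re}\sum_{k\in\Xi_j}e^{iNk\cdot x}(\beta_k-R_kL\beta_k).$$
Since $\sigma(k)\beta_k=0$, (6) gives $Lw_j=O(\mu\varepsilon^\ell)$.

Expand $Q(w_j)$ and consider the terms with no exponential factor. The leading ones are obtained by keeping only $\beta_k$ and letting all derivatives fall on the exponentials. By the definition of $q$, they sum to $-\chi_j^2e_j=-e_j$. Every other such term gains a factor $\varepsilon$. So the non-oscillating part of $Q(w_j)$ is $-e_j+e_{j+1}$, where $e_{j+1}\in\mathcal S(\delta_{j+1})$ is supported in $\operatorname{supp}\chi_j$. This defines the recursion.

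Put $w=\sum_{j<\ell}w_j$. By Step 2,
$$Q(w)=-e+e_\ell+\sum_\iota e^{iNk_\iota\cdot x}f_\iota,\qquad f_\iota\in\mathcal S(\delta).$$
The sum is finite, and each $k_\iota$ is a nonzero covector $\pm k\pm k'$. Step 3 applies to $k_\iota$ on $\operatorname{supp}f_\iota$.

*Step 5: removing the oscillating terms.* Undo the normalization by setting $\tilde f_\iota=(N^{1-2r}f_{\iota,1},f_{\iota,2})\in\mathcal S(N^{1-r}\delta)$. Put
$$w'=-\operatorname{Re}\sum_\iota e^{iNk_\iota\cdot x}R_{k_\iota}\tilde f_\iota,\qquad \tilde v=w+w'.$$
Then $\|w\|_m=O(\delta^{1/2}N^{m-r})$ and $\|w'\|_m=O(\delta N^{m-r})$. It follows that $Q(\tilde v)-Q(w)=O(\delta^{3/2})$.

The cubic Taylor remainder of $\Phi_2$ is $O(\|\tilde v\|_1^3)=O(\delta^{3/2})$. Since $\Phi_1$ is affine in $du$, the cubic remainder of $N^{2r-1}\Phi_1$ is at most
$$CN^{2r-1}\big(|\tilde v|^2|d\tilde v|+|\tilde v|^3|du|\big)=O(\delta^{3/2}).$$
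The term $e_\ell$ and the normalized remainders from (6) are $O(N^2\varepsilon^\ell)$. Hence $\hat\Phi(u+\tilde v)=O(\delta^{3/2})$.

*Step 6: smoothing.* With $\mathcal M=\mathcal M_{\mu_+}$, put
$$v=\tilde v-(1-\mathcal M)^\ell \tilde v=\mathcal M\sum_{j<\ell}(1-\mathcal M)^j\tilde v.$$
The second expression gives $\|v\|_{r+m}\le c_m\mu_+^m2^\ell\|\tilde v\|_r$. For large $\mu$ we have $2^\ell\|\tilde v\|_r\le\mu^{-\kappa/3}$. This proves the first estimate in (5), for all $m$ at once.

The first expression gives $\|v-\tilde v\|_1=O(\mu_+^{-\ell}\|\tilde v\|_{\ell+1})=O(N\varepsilon^\ell)$. So replacing $\tilde v$ by $v$ changes $\hat\Phi$ by $O(N^2\varepsilon^\ell)$, and
$$\mathcal E_{\mu_+}(u+v)=O(\varepsilon^{-1}\delta^{3/2})=O(\mu^{0.04-1.5\kappa}).$$
For large $\mu$ this is at most $\mu^{-1.275\kappa}=\mu_+^{-5\kappa/4}$. The support has grown by at most $1/\mu+\ell/\mu_+\le2/\mu$. The Claim is proved.

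*Step 7: iteration.* Start from $u_\mu$, with $\mu_0=\mu$ large and $\kappa_0=\frac12$. Apply the Claim repeatedly, with $\mu_{i+1}=(\mu_i)_+$. Put $\kappa_{i+1}=\frac54\kappa_i$ if $\mu_{i+1}\ge\mu(\frac54\kappa_i)$, and $\kappa_{i+1}=\kappa_i$ otherwise.

The total $C^r$ size of the increments $v_i$ is $O(\mu^{-1/6})$, and the total growth of the support is $O(\mu^{-1})$. Since $\mu_{i+1}\ge2\mu_i$, we also have $C'_m\mu_i^m+c_m\mu_{i+1}^m\le C'_m\mu_{i+1}^m$ for $m\ge1$. So all the pairs are admissible.

As $\mu_i\to\infty$, we have $\kappa_i\to\infty$. By (5), $\sum v_i$ converges in every $C^m$ and the errors tend to zero. ∎

## 4. Prescribing the Chern–Ricci form

In a coordinate ball we use the unknown $u=(J,f)\in\mathcal H\times\mathbb R$ and the operator
$$\Phi_1(J,f)=\alpha(J)-df.$$
Thus $\gamma=d\Phi_1$. Subtracting a prescribed right-hand side affects neither $\sigma$ nor $q$.

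For a covector $k$ write $\zeta=k|_D$ and $\tau=k(\xi)$, and let $z\in D$ be dual to $\zeta$. Put $E_z=\{B\in E:Bz=0\}$. Elements of $E$ correspond to complex symmetric bilinear forms on $(D,J)$. So for $z\ne0$ the map $B\mapsto Bz$ is onto $D$, and $\dim_{\mathbb C}E_z=n(n-1)/2$.

The symbol of $\Phi_1$ is
$$\sigma_1(k)(B,\varphi)=\tfrac12\,\zeta\circ B+(\varpi(B)-\varphi)k,$$
where $\zeta\circ B=g(Bz,\cdot)$ vanishes on $\xi$. It is onto when $\zeta\ne0$ and $\tau\ne0$. Its kernel is then $\{(B,\varpi(B)):B\in E_z\}$, which we identify with $E_z$.

Regarded as a 1-form on $\mathcal H\times\mathbb R$, the symbol has exterior derivative $\Omega\otimes k$. Hence for $W=B_1\cos y+B_2\sin y$,
$$q_1=\tfrac12\Omega(B_1,B_2)\,k.\tag{7}$$
For $n\ge2$, $\Omega$ is nonzero on $E_z$. So the cone generated by the $q_1$ contains $\pm k$ for every such $k$, and **every jet is flexible for $\Phi_1$**.

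**Proposition 4.** *Consider the contact or product case, with $n\ge2$. Let $\beta$ be a 1-form with compact support in an open set $O$. Then $J$ has arbitrarily $C^0$-small modifications $J'$, compactly supported in $O$, with $\gamma(J')=\gamma(J)+d\beta$.*

*Proof.* Split $\beta$ by a partition of unity and treat the pieces one after another. We may then assume that $O$ is a coordinate ball. Apply Theorem 3 with $r=0$ to the operator $\Phi_1-\alpha(J)-\beta$ and the constant family $u_\mu=(J,0)$. ∎

This proves **Theorem A(1)**. For **Theorem D**, apply Proposition 4 on $X\times\mathbb R$ to $\chi(s)\beta$, where $\chi$ is a cutoff equal to 1 near 0, and restrict to $s=0$.

## 5. Proofs of Theorems A(2) and B

Assume $n\ge4$. Define the $D^*$-valued operator
$$\Phi_2(J)(X)=g(\mathcal T(P,h),X)-\gamma_0(\xi,JX)+\beta_1(X)+\beta_2(JX).$$
By (3) it does not depend on the chart, and we must solve $\gamma=\gamma_0$ and $\Phi_2=0$.

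On $E_z$ the symbol of $\Phi_2$, viewed as $D$-valued, is
$$\sigma_2(k)B=\Lambda_zB+\tfrac\tau2\mathcal T(P,B),\qquad \Lambda_zB=-Bhz+\tfrac12\langle B,h\rangle z-\tfrac12\langle JB,h\rangle Jz.$$
The map $\Lambda_z:E_z\to D$ is complex linear. For $B\in E_z$, (2) gives the exact identity
$$\mathcal T\big(P+\zeta\otimes B,\ h+\tfrac\tau2B\big)=\mathcal T(P,h)+\sigma_2(k)B+\tfrac\tau4|B|^2z.\tag{8}$$
Below, "rank" means complex rank.

**Lemma 5.** *If $\operatorname{rank}h\ge2$ at a 1-jet, then $\Lambda_z$ is onto for a nonempty open set of $z$, and the jet is flexible for $(\Phi_1,\Phi_2)$.*

*Proof.* Choose a unitary basis with $he_j=\lambda_je_j$, where the $\lambda_j$ are real and $\lambda_1\lambda_2\ne0$. Put $z=e_1+e_3+Je_3$. Then $hz\notin\mathbb Cz$.

Let $B\in E_z$ fix $e_2$ and kill the other $e_j$. Then $\Lambda_zB=\lambda_2z$, so the image of $\Lambda_z$ contains $\mathbb Cz$. Modulo $\mathbb Cz$ we have $\Lambda_zB=-Bz'$, where $z'\ne0$ is the projection of $hz$ to $(\mathbb Cz)^\perp$. These vectors fill $(\mathbb Cz)^\perp$. So $\Lambda_z$ is onto for this $z$, and hence for nearby $z$.

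For such $z$ and small $\tau\ne0$, the full symbol is onto. As $\tau\to0$ its kernel tends to $\ker\Lambda_z$, a complex space of dimension $n(n-3)/2>0$. Hence $\Omega$ is nonzero on the kernel. By (7) and (8),
$$q=\Big(\tfrac12\Omega(B_1,B_2)\,k,\ \ \tfrac\tau8\big(|B_1|^2+|B_2|^2\big)\zeta\Big).$$
Taking $B_2=0$ and both signs of $\tau$ shows that the cone contains $0\oplus D^*$. Modulo this subspace, it contains $\pm k$ for an open set of $k$. ∎

Next we need corrugations that preserve $\gamma$ exactly. Fix a zero $j_0$ of the Bessel function of order 0. Then
$$c_1(y)=\cos(j_0\sin y),\qquad c_2(y)=\sin(j_0\sin y)$$
both have mean zero.

**Lemma 6.** *Let $U$ be a coordinate ball, and let $k$ be a constant covector with $\zeta\ne0$ and $\tau\ne0$ on $\bar U$. Let $B_1,B_2$ be sections of $E_z$ with compact support in $U$, and put $B(x,y)=c_1(y)B_1+c_2(y)B_2$.*

*(a) For large $N$ there are modifications $J_N$ of $J$, compactly supported in $U$, such that $\gamma(J_N)=\gamma(J)$ and, uniformly as $N\to\infty$,*
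$$J_N=J+o(1),\qquad dJ_N=dJ+k\otimes B(x,Nk\cdot x)+o(1).$$

*(b) Suppose also that $B_1,B_2$ lie in $\ker\sigma_2(k)$, are orthogonal and have equal length. Suppose that $h+\frac\tau2B$ has rank at least 2 for all $x\in\bar U$ and all $y$. Then we can also arrange*
$$\Phi_2(J_N)=\Phi_2(J)+\tfrac\tau4|B_1|^2\zeta.$$

*Proof.* Put $u=(J,0)$, and regard $B_1,B_2$ as elements of $\ker\sigma_1(k)$. Let $W(x,y)$ be the mean-zero primitive of $B$ in $y$. For a periodic function $W_2$ to be chosen, put
$$u_N=u+N^{-1}W(x,Nk\cdot x)+N^{-2}W_2(x,Nk\cdot x).$$
Let $L_1$ be the linearization of $\Phi_1$, acting in $x$ only. Then
$$\Phi_1(u_N)=\Phi_1(u)+N^{-1}\big(L_1W+\partial_uA(k)[W]W'+\sigma_1(k)W_2'\big)+O(N^{-2}).$$

The first term in the bracket has mean zero in $y$. So does the second: its diagonal terms are $y$-derivatives, and its mixed terms change sign under $y\mapsto y+\pi$. Since $\sigma_1(k)$ is onto, we can choose $W_2$, periodic in $y$ and compactly supported in $U$, so that the bracket vanishes.

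Thus $\Phi_1(u_N)-\Phi_1(u)=O(N^{-2})$. In case (b), (8) also gives
$$\Phi_2(u_N)-\Phi_2(u)-\tfrac\tau4|B_1|^2\zeta=O(N^{-1}).$$
These errors have a fixed compact support, and $\|u_N\|_{1+m}=O(N^m)$. For large $N$ the jets of $u_N$ lie in a compact flexible set, by §4 in case (a) and by Lemma 5 in case (b). Apply Theorem 3 with $r=1$ and $\mu=N$. ∎

### Proof of Theorem A(2)

By part (1) we may assume $\gamma(J)=\gamma_0$. All further changes preserve $\gamma$ and are arbitrarily $C^0$-small.

*First we arrange $\operatorname{rank}h\ge2$ everywhere.* Cover $M$ by finitely many compact sets, each contained in a small coordinate ball. On each ball choose constant covectors $k_1,k_2$ such that $\tau_1,\tau_2\ne0$ and $z_1,z_2$ are complex independent on the closed ball. We treat the balls in turn.

Let $\chi$ be a cutoff in the current ball that is positive on its compact set. For $i=1,2$, let $C_i$ be a constant linear combination of a fixed frame of $E_{z_i}$. Apply Lemma 6(a) with $(k_1,\chi C_1,\chi JC_1)$ and then with $(k_2,\chi C_2,\chi JC_2)$. In the second application, project the sections to the new, arbitrarily close, bundle $E_{z_2}$. At each point the resulting $h$ is arbitrarily close to one of the tensors
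$$h+\tfrac12\chi\big(\tau_1e^{\vartheta_1J}C_1+\tau_2e^{\vartheta_2J}C_2\big),\qquad \vartheta_1,\vartheta_2\in\mathbb R/2\pi\mathbb Z.\tag{9}$$

We claim that for almost every $C=(C_1,C_2)$, all the tensors (9) have rank at least 2 wherever $\chi\ne0$. View them as complex symmetric matrices in a frame beginning with $z_1,z_2$. The space $E_{z_1}+E_{z_2}$ consists of the matrices with zero $(1,2)$ entry. So for fixed $(x,\vartheta_1,\vartheta_2)$, formula (9) maps the $C$'s affinely onto the hyperplane of matrices with a given $(1,2)$ entry.

The matrices $w\otimes w$ in this hyperplane lie in two smooth families with $n-1$ complex parameters each: either $w_1\ne0$ and $w_2$ is determined, or $w_1=0$. Their real codimension in the hyperplane is $n(n-1)$. The variables $(x,\vartheta_1,\vartheta_2)$ have dimension $2n+3$, which is less than $n(n-1)$ since $n\ge4$. So the bad $C$'s have measure zero, proving the claim.

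Choose a good $C$ so small that rank at least 2 persists on the compact sets already treated. After finitely many steps we obtain $J_*$ with $\operatorname{rank}h_*\ge2$ on $M$.

*Now we remove $\Phi_2$.* By Lemma 5 we can cover $M$ by finitely many coordinate balls, each with a constant basis $\zeta_1,\dots,\zeta_{2n}$ of the span of the $dx^i$, such that the corresponding maps $\Lambda_{z_j}$ for $J_*$ are onto on the closed ball. For small $\tau>0$ put $k_j^\pm=\zeta_j\pm\tau\,ds$. On each ball,
$$-\Phi_2(J_*)=\sum_j\big(\rho_j^+k_j^+-\rho_j^-k_j^-\big)\big|_D$$
with smooth positive $\rho_j^\pm$ bounded independently of $\tau$. Indeed, take each $\rho_j^-$ to be a large constant and solve for the $\rho_j^+$.

Using cutoffs whose squares sum to 1, we obtain a finite decomposition
$$-\Phi_2(J_*)=\sum_\nu\epsilon_\nu\rho_\nu^2\,k_\nu|_D,\qquad k_\nu(\xi)=\epsilon_\nu\tau,\quad\epsilon_\nu=\pm1.$$
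Each $\rho_\nu$ is smooth and compactly supported in one of the balls. The number of terms and the bounds on the $\rho_\nu$ are independent of $\tau$.

We add these terms to $\Phi_2$ one at a time by Lemma 6(b). For $B_1,B_2$ we take $2\rho_\nu\tau^{-1/2}$ times an orthonormal pair of sections of $\ker\big(\sigma_2(k_\nu)|_{E_z}\big)$. Taking $N$ large enough each time, we have throughout
$$J-J_*=O(\tau),\qquad h-h_*=O(\tau^{1/2}),\qquad P=O(\tau^{-1/2}).$$

These estimates justify each step inductively, provided $\tau$ was fixed small enough. They show that $\sigma_2(k_\nu)|_{E_z}$ is $O(\tau^{1/2})$-close to one of the chosen surjections. Its kernel is therefore a vector bundle of real rank $n(n-3)\ge4$ over a ball, so the orthonormal pair exists. They also give the rank condition in Lemma 6(b).

After the last step, $\Phi_2=0$. ∎

### Proof of Theorem B

For (1), take $\beta_1=\beta_2=0$ in Theorem A.

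For (2), let $\psi$ be any smooth function, and take $\gamma_0=d(\psi\eta)$, $\beta_1=0$ and $\beta_2=d\psi$. Then $\gamma|_D=\psi\,d\eta|_D$ is $J$-invariant, and
$$\mathrm{Ric}(\xi,X)=d\psi(JX)=-\gamma(\xi,JX).$$
The metric is harmonic by Proposition 2. It is H-contact exactly when $d\psi|_D=0$.

For (3), note that by (1) a harmonic H-contact metric has $\gamma(\xi,\cdot)=0$. We construct a contact form for which no representative of $2\pi c_1(D)$ has this property.

Choose a map from a closed connected oriented surface $\Sigma$ to $M$ that pairs nontrivially with $c_1(D)$. Put $V=\Sigma\times S^1$. It carries a contact form, as every closed oriented 3-manifold does. By Irie's theorem [I, Theorem 1.1] and the genericity of nondegeneracy, we can choose a contact form $\eta_V$ whose periodic Reeb orbits are nondegenerate and dense. A smooth first integral has zero differential along each such orbit, so it is constant.

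Since $\dim M\ge9$, the map $V\to\Sigma\to M$ is homotopic to an embedding. We use Gromov's theorem on contact embeddings [EM, Theorem 12.3.1]. It says that, in codimension at least 4, an embedding is isotopic to a contact embedding if its differential is homotopic through monomorphisms to a contact monomorphism. A contact monomorphism exists here because $S^{2n-1}$ is 3-connected. The homotopy exists because the Stiefel manifold of 3-frames in $\mathbb R^{2n+1}$ is 3-connected. So we may regard $V$ as a contact submanifold of $M$, with $c_1(D)|_V\ne0$ in real cohomology.

Let $\eta_0$ define $D$. After changing the sign of $\eta_V$ if necessary, choose $\eta=e^u\eta_0$ restricting to $\eta_V$. We may also prescribe
$$du(Y)=d\eta_0(\xi_V,Y)/\eta_0(\xi_V)$$
for $Y$ in the symplectic complement of $D\cap TV$ in $D$. Then the Reeb field of $\eta$ equals $\xi_V$ along $V$.

A closed 2-form annihilating $\xi$ now restricts to $V$ as $\varphi\,d\eta_V$, where $\varphi$ is a first integral. So $\varphi$ is constant and the restriction is exact. Such a form cannot represent $2\pi c_1(D)$. ∎

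## 6. Proof of Theorem C

We prove a statement about families, which is suited to induction on the dimension.

**Proposition 7.** *Let $(X^{2n},\omega)$ be a closed symplectic manifold. Suppose that $[\omega],c\in2\pi H^2(X;\mathbb Q)$ and*
$$2\pi c_1(X)=\lambda[\omega]+mc,\qquad \lambda,m\in\mathbb R.$$
*Then there are a closed 2-form $F$ representing $c$ and a smooth family $J_s$, for $|s|$ small, such that:*

- *each $J_s$ is compatible with $\omega$, and $F$ is $J_s$-invariant;*
- *the Chern–Ricci form of the family $(\omega+sF,J_s)$ is the pullback of $\lambda\omega+mF$.*

*Proof.* For any family, $a(\partial_s)=\sum\big(g(\dot e_i,Je_i)+\frac12\dot g(e_i,Je_i)\big)$. So $a$ is unchanged if $g_s$ is multiplied by a positive function of $s$, and it is natural under reparametrization of $s$.

If $n=1$, uniformization and Moser's theorem give a compatible $J$ of constant curvature on each component. Take $J_s=J$, and take $F$ to be a locally constant multiple of $\omega$. Now let $n\ge2$.

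*Step 1: a hypersurface.* By the invariance just noted, we may replace $c$ by $k[\omega]+lc$, where $k,l\in\mathbb Q$ and $l\ne0$. This replaces $m$ by $m/l$.

We use Auroux's extension [Au] of Donaldson's theorem [Do]. Let $\mathcal L$ be a line bundle whose first Chern class is a positive multiple of $[\omega]$, and let $\mathcal L'$ be any line bundle. Then for large $k$, the bundle $\mathcal L'\otimes\mathcal L^k$ has a transverse section whose zero set is a symplectic submanifold dual to its first Chern class.

Take $c_1(\mathcal L')$ to be a large multiple of $c$. We may then assume
$$c=-2\pi\,\mathrm{PD}[Z],\qquad |m|<\tfrac12,$$
where $Z\subset X$ is a closed symplectic submanifold of codimension 2.

Adjunction gives $2\pi c_1(Z)=\lambda[\omega_Z]+(m+1)c|_Z$. By induction there are $F_Z$ and $J^Z_y$ such that the family $(\omega_Z+yF_Z,J_y^Z)$ has Chern–Ricci form
$$-da_Z=\lambda\omega_Z+(m+1)F_Z.$$
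Let $g^Z_y$ denote the metrics of this family, and put $p=(\omega_Z+yF_Z)^{n-1}/\omega_Z^{n-1}$.

*Step 2: an exact solution near $Z$.* Make the symplectic normal bundle $\nu$ Hermitian, and choose a connection form $\theta$ on its circle bundle with $d\theta=F_Z$. Put $t=|v|^2/2$ on $\nu$. The symplectic neighbourhood theorem identifies a neighbourhood of $Z$ with $\{t<4\epsilon\}$, with
$$\omega=\omega_Z+d(t\theta).$$
We take the identification to have identity differential along $Z$, and we take $\epsilon$ small.

Choose $f(t)\in[0,1]$, equal to 1 near 0 and to 0 for $t\ge\epsilon$. Then $F=d(f\theta)$ is a smooth form on $X$ representing $c$. With $y=t+sf(t)$, on each slice we have
$$\omega+sF=\omega_Z+yF_Z+y_t\,dt\wedge\theta.$$
For small $s$ we have $y_t>0$, and we write $\partial_y=y_t^{-1}\partial_t$. Define a circle-invariant function $\Theta$ by
$$\frac{\partial_y(p\Theta)}{2p}=1+m(1-f)-\lambda t,\qquad \Theta|_{t=0}=0.\tag{10}$$
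The right side is positive, so $\Theta>0$ for $t>0$. Put
$$g_s=g^Z_y+\Theta^{-1}y_t^2\,dt^2+\Theta\,\theta^2.$$

Near $t=0$, $\Theta-2t$ is $t^2$ times a smooth function. So $g_s$ extends smoothly over $Z$. It is almost Kähler for $\omega+sF$. Its almost complex structure $J_s$ equals $J^Z_y$ on the horizontal space and preserves the fibre planes. Hence $J_s$ is compatible with $\omega$, and $F=f'\,dt\wedge\theta+fF_Z$ is $J_s$-invariant.

We compute $a$ for the metric $g_s+ds^2$. For orthonormal fields $e,e'$, Koszul's formula reads
$$2g(\nabla_Ve,e')=de^\flat(V,e')-de'^\flat(V,e)-g([e,e'],V).$$

Lift a unitary frame of the family on $Z$ horizontally. The dual coframe is a pullback, and the vertical part of $[e_i,Je_i]$ is $-F_Z(e_i,Je_i)\partial_\theta$. Since $\sum F_Z(e_i,Je_i)=\partial_y\log p$, these vectors contribute $a_Z+\frac12\Theta\,(\partial_y\log p)\,\theta$.

For the remaining pair $e=\Theta^{1/2}\partial_y$, $e'=\Theta^{-1/2}\partial_\theta$, the first term in Koszul's formula vanishes. Each of the other two equals $\frac12(\partial_y\Theta)\theta(V)$. Therefore
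$$a=a_Z+\frac{\partial_y(p\Theta)}{2p}\,\theta.\tag{11}$$
By (10), $-da=\lambda\omega+mF$ on the whole neighbourhood, including the components involving $ds$.

*Step 3: a relative primitive.* Extend $J_s$ from $\{t\le3\epsilon\}$ to an $\omega$-compatible family on $X$. The form $\gamma-\lambda\omega-mF$ is exact on $X\times I$ and vanishes for $t<3\epsilon$. A primitive $\beta$ therefore restricts to a closed form on $Z\times\{0\}$. This defines a class
$$o\in H^1(Z;\mathbb R)\big/\operatorname{im}H^1(X;\mathbb R).$$
We show that $\theta$ can be chosen so that $o=0$.

Repeat the construction with $\theta+b$, where $b$ is a closed 1-form on $Z$. The forms $\gamma|_{s=0}$ and $-F$ are $2\pi$ times the Chern forms of connections on $\det TX$ and on the line bundle associated with $Z$. Over $Z$ these bundles are $\det TZ\otimes\nu$ and $\nu$. By (11) and the definition of $F$, the connection induced on $\nu$ is the chosen one in both cases.

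The bundles from the two constructions are isomorphic by unitary maps equal to the identity over $Z$. For $\det TX$ this holds because the two almost complex structures agree along $Z$, and so are homotopic relative to $Z$. For the other bundle it follows from uniqueness of tubular neighbourhoods.

Hence $\gamma|_{s=0}$ changes by the differential of a form restricting to $-b$, and $F$ changes by the differential of a form restricting to $b$. So $o$ changes by $-(1+m)[b]$. Since $1+m\ne0$, we can arrange $o=0$. After subtracting a closed form from $\beta$, we may then assume that $\beta=0$ for $t\le2\epsilon$.

*Step 4: correction away from $Z$.* On $O=(X\setminus\{t\le\epsilon\})\times I$ we have $F=0$, so we are in the product case. Apply Proposition 4 to $-\chi(s)\beta$, where $\chi$ is a cutoff equal to 1 near 0. For small $s$, the corrected family has all the required properties. ∎

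Now let $(X,\omega)$ be closed, with $[\omega]$ a multiple of a rational class. Rescale $\omega$ and apply Proposition 7 with $c=2\pi c_1(X)$, $\lambda=0$ and $m=1$. The Chern–Ricci form of $J_0$ is then $F$, which is $J_0$-invariant.

For an almost Kähler manifold, the computation in Proposition 2 reads
$$\gamma(X,Y)=-\rho^*(X,JY)-\tfrac14\operatorname{tr}(J\,\nabla_XJ\,\nabla_YJ),$$
and the last term is again $J$-invariant. So the $*$Ricci curvature of $J_0$ is symmetric. By Wood's criterion [W], $J_0$ is harmonic.

Finally, a regular contact form on a closed connected manifold is a Boothby–Wang form over such an $(X,\omega)$ [BW]. The lift of $J_0$ defines a K-contact metric, which is harmonic by [VW2, Theorem 3.1]. This proves Theorem C. ∎

## References

- [AD] V. Apostolov, T. Drăghici, *The curvature and the integrability of almost-Kähler manifolds: a survey*, Fields Inst. Commun. 35 (2003).
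- [Au] D. Auroux, *Asymptotically holomorphic families of symplectic submanifolds*, Geom. Funct. Anal. 7 (1997).
- [BW] W. Boothby, H. Wang, *On contact manifolds*, Ann. of Math. 68 (1958).
- [DV] A. Della Vedova, *Special homogeneous almost complex structures on symplectic manifolds*, arXiv:1706.06401.
- [Do] S. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).
- [EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-principle*, Amer. Math. Soc., 2002.
- [GM] J. C. González-Dávila, F. Martín Cabrera, *Harmonic almost contact structures via the intrinsic torsion*, arXiv:0810.1380.
- [I] K. Irie, *Dense existence of periodic Reeb orbits and ECH spectral invariants*, arXiv:1508.07542.
- [K] A. Källén, *Isometric embedding of a smooth compact manifold with a metric of low regularity*, Ark. Mat. 16 (1978).
- [LS] E. Loubeau, H. Sá Earp, *Harmonic flow of geometric structures*, arXiv:1907.06072.
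- [MC] F. Martín Cabrera, *Harmonic almost contact metric manifolds revisited*, arXiv:1907.02325.
- [N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954); *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956).
- [P] D. Perrone, *Contact metric manifolds whose characteristic vector field is a harmonic vector field*, Differential Geom. Appl. 20 (2004).
- [VW1] E. Vergara-Diaz, C. M. Wood, *Harmonic almost contact structures*, arXiv:math/0602533.
- [VW2] E. Vergara-Diaz, C. M. Wood, *Harmonic contact metric structures, and submersions*, arXiv preprint, August 2007.
- [W] C. M. Wood, *Harmonic almost-complex structures*, Compositio Math. 99 (1995).
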